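\documentclass{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{lemA}{Lemma A}

\title{On geometric-progression-free sequences with polylogarithmic gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of positive integers is called geometric-progression-free if it has no three elements $a<b<c$ with $ac=b^2$. We show that there is such a set whose gaps near $x$ are $\mathcal{O}\big(\frac{(\log x)^2}{\log\log x}\big)$. The best previous bound, due to McNew, was $\exp\big((2\sqrt{\log 2}+o(1))\sqrt{\log x}\big)$. If only progressions of five terms are forbidden, we obtain gaps $(\log x)^{1+o(1)}$. We also confirm a prediction of Xiaoyu He on progressions of growing length.
\end{abstract}

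\maketitle

\section{Introduction}

Beiglb\"ock, Bergelson, Hindman and Strauss~\cite{BBHS} asked whether every sequence of positive integers with bounded gaps contains arbitrarily long geometric progressions. This is still unknown, and one is led to ask how small the gaps of a sequence can be if it avoids the progressions of a given length. We allow every rational ratio $r>1$, so that $4,6,9$ counts as a progression. The squarefree numbers contain no three-term progression. Filaseta and Trifonov~\cite{FT} proved that their gaps near $x$ are $\mathcal{O}(x^{1/5}\log x)$, and Pandey~\cite{Pandey} lowered the exponent slightly. Using random deletions, Xiaoyu He~\cite{He1} found a sequence without six-term progressions and with gaps $\exp(\mathcal{O}(\log x/\log\log x))$. To our knowledge the best bound so far, for three terms as well as for any other fixed length, is the bound
$$\exp\left(\big(2\sqrt{\log 2}+o(1)\big)\sqrt{\log x}\right)$$
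of McNew~\cite[Theorem 1.3]{McNewGaps}.

Much smaller gaps have been expected. On Cram\'er's conjecture the primes would give $\mathcal{O}((\log x)^2)$, and in~\cite{He1} it is conjectured that the random sequence studied there has gaps $(\log x)^{\mathcal{O}(1)}$ with positive probability. We prove unconditionally that a sequence with polylogarithmic gaps exists, already for three terms. Our sequence is a different one, so we do not decide the conjecture on that particular random process, nor do we reach bounded gaps for a fixed length.

The construction has three ingredients. The first is convexity, as in Behrend's work~\cite{Behrend}: a strictly convex function of the exponents of $n$ has positive second difference along a geometric progression, so its level sets are progression-free. A given level set may miss a short interval altogether. We therefore add a random completely additive function, which leaves all second differences unchanged and takes independent values at most integers of a short interval. Finally, integers with a large exponent are selected with smaller probability, and we compensate for this by showing that few intervals contain many of them.

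\begin{theo}\label{Main}
For a suitable choice of the functions $f_j$, the set $S\subset\mathbb{N}$ defined below contains no three-term geometric progression, and its elements $s_1<s_2<\ldots$ satisfy
$$s_{i+1}-s_i\ll\frac{(\log s_i)^2}{\log\log s_i}.$$
\end{theo}

We build $S$ in layers. With a sufficiently large $j_0$ we put
\begin{equation}\label{SDef}
S=\bigcup_{j\geq j_0}S_j .
\end{equation}
Let $L_j=(3/2)^j$, $X_j=e^{L_j}$ and $d_j=3L_j/\log L_j$. Let $q_j\in\{1,2,3\}$ be congruent to $j$ modulo $3$, and write
$$U_j=\{n\in\mathbb{N}: X_{j-1}<n\leq X_j,\ n\equiv q_j \bmod 36\}.$$
For $n=\prod p^{v_p(n)}>1$ we set $M(n)=\max_p v_p(n)$ and $\Phi(n)=\sum_{p\mid n}v_p(n)\log v_p(n)$. The $j$-th layer is
\begin{equation}\label{SjDef}
S_j=\left\{n\in U_j:\ \Omega(n)\leq d_j,\ \left\|\frac{\Phi(n)}{4d_j}+f_j(n)\right\|<\frac{1}{32\,d_j\,M(n)}\right\},
\end{equation}
where $f_j:\mathbb{N}\to\mathbb{R}/\mathbb{Z}$ is completely additive. Each member of $U_j$ is $q_j$ times an integer coprime to $6$, and this factor will keep a progression from moving between layers. Indicator factors of this kind were used to join layers by Martin and Pomerance~\cite{MP} for primitive sets, and by Elsholtz and Planitzer~\cite{EP} for sets in which no element divides the sum of two larger ones.

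For longer progressions the gaps can be reduced further. Let $h>0$ and $k\geq 3$ be non-decreasing real functions on $\mathbb{N}$. Following~\cite{He2}, we call the pair $(h,k)$ \emph{feasible} if there are a set $A\subset\mathbb{N}$ and a constant $C$ such that, for every $x\in\mathbb{N}$, the set $A$ meets $[x,x+Ch(x))$ and $A\cap[1,x]$ contains no geometric progression with $k(x)$ or more terms.

\begin{theo}\label{General}
The pair $(h,k)$ is feasible if for each sufficiently large $n$ at least one of the following holds:
\begin{enumerate}[(i)]
\item $h(n)\geq(\log n)^2/\log\log n$;
\item $k(n)\geq 5$ and $h(n)k(n)\geq \log n\cdot\exp\big(10\sqrt{\log\log n}\big)$;
\item $k(n)\geq 40\sqrt{\log n/\log\log n}$.
\end{enumerate}
\end{theo}

By (ii), five-term progressions can be avoided with gaps $(\log x)^{1+o(1)}$. By (iii), there is a sequence with bounded gaps whose progressions up to $x$ have only $\mathcal{O}(\sqrt{\log x/\log\log x})$ terms; the bound obtained in~\cite{He2} was $\epsilon\log x$. The main theorem of~\cite{He2} gives feasibility under the condition
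\begin{equation}\label{HeCondition}
(k(n)-3)\log h(n)\log\log h(n)\geq 4\log 2\cdot\log n,
\end{equation}
provided that $k(n)>5$ and $h(n)\gg(\log n)^{1/(1-\log 2)}$. The closing remarks of that paper predict that \eqref{HeCondition} alone suffices. This is indeed so.

\begin{cor}\label{HeCor}
Every pair $(h,k)$ satisfying \eqref{HeCondition} for all large $n$ is feasible.
\end{cor}

Sets without geometric progressions go back to Rankin~\cite{Rankin}, and most of the literature concerns their density (cf.~\cite{McNewDensity}). On the question of bounded gaps, Patil~\cite{Patil} showed that a sequence with gaps at most $2$ contains pairs $a,ar^2$, and Glasscock, Koutsogiannis and Richter~\cite{GKR} found long geometric progressions in sets of return times of minimal systems. The papers closest to ours are~\cite{He1} and~\cite{McNewGaps}. From the first we take the removal of small prime squares from a short interval. From the second we take the idea of attaching independent random variables to the primes and summing the failure probabilities over all intervals. The independence of consecutive values of random completely multiplicative functions was studied by Najnudel~\cite{Najnudel}.

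\section{Notation}

The letter $p$ is reserved for primes, and $v_p$ is the $p$-adic valuation on the positive rationals. We write $\Omega(n)=\sum_p v_p(n)$, $\tau(n)$ for the number of divisors of $n$, and $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer. A function $f$ is completely additive if $f(mn)=f(m)+f(n)$ for all $m,n$. The symbols $\ll$ and $\mathcal{O}$ have their usual meaning. Implied constants are absolute, except that in the proof of Theorem~\ref{General} they may depend on $h$ and $k$.

When a single layer is considered we drop the index from $L_j,X_j,d_j,q_j,U_j,f_j$, and we always assume that $j$ is sufficiently large. Note that $X_{j-1}=X^{2/3}$. A \emph{window of length $y$} is a set $\{x+1,\ldots,x+y\}$ of consecutive integers contained in $(X^{2/3},X]$. There are at most $X$ windows of a given length.

\section{The set $S$ has no geometric progression}

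The results of this section hold for every choice of the functions $f_j$.

\begin{lem}\label{Layers}
A geometric progression with at least three terms in $\bigcup_{j\geq j_0} U_j$ lies in a single $U_j$.
\end{lem}

\begin{proof}
It is enough to consider three consecutive terms $a<b<c$. Their $2$-adic valuations form an arithmetic progression with values in $\{0,1\}$, so they are equal. The same holds for the $3$-adic valuations. Hence $a,b,c$ have the same indicator factor, and the indices of their layers are congruent modulo $3$.

Let $b\in U_j$. Since $\log c<2\log b\leq 2L_j<L_{j+2}$, the index of $c$ is $j$, $j+1$ or $j+2$, and therefore it is $j$. It follows that
$$\log a=2\log b-\log c>2L_{j-1}-L_j=\tfrac13L_j>L_{j-3}.$$
So the index of $a$ is $j-2$, $j-1$ or $j$, and it is $j$ as well.
\end{proof}

The next lemma explains the choice of $\Phi$. Its second differences are at most linear in $\Omega$, and they can be small only if all three terms have a large exponent.

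\begin{lem}\label{Convex}
Let $1<a<b<c$ be integers with $ac=b^2$, and let $m=\min\{M(a),M(b),M(c)\}$. Then
$$\frac{1}{2m}\leq\Phi(a)-2\Phi(b)+\Phi(c)\leq 2\Omega(b).$$
\end{lem}

\begin{proof}
Only primes dividing $b$ contribute. For such a prime let $v=v_p(b)$. The exponents of $p$ in $a$ and $c$ are $v-t$ and $v+t$ in some order, where $0\leq t\leq v$. With $s=t/v$ and the convention $0\log 0=0$, the contribution of $p$ is
$$\delta_p=v\big((1-s)\log(1-s)+(1+s)\log(1+s)\big)=v\sum_{i=1}^{\infty}\frac{s^{2i}}{i(2i-1)}.$$
Thus $t^2/v\leq\delta_p\leq(2\log 2)v\leq 2v$, and summing over $p$ gives the upper bound.

For the lower bound choose $p$ with $t\geq1$. If $v\leq 2m$, then $\delta_p\geq 1/(2m)$. Suppose that $v>2m$. In one of $a,b,c$ the exponent of $p$ is at most $m<v/2$. Hence $t>v/2$ and $\delta_p>v/4>m/2\geq 1/(2m)$. All other contributions are non-negative.
\end{proof}

\begin{lem}\label{Free}
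The set $S$ defined by \eqref{SDef} and \eqref{SjDef} contains no three-term geometric progression.
\end{lem}

\begin{proof}
By Lemma~\ref{Layers} a progression $a<b<c$ in $S$ would lie in one $S_j$. Let $m$ be as in Lemma~\ref{Convex} and let $D=\Phi(a)-2\Phi(b)+\Phi(c)$. As $f(a)-2f(b)+f(c)=0$, the definition \eqref{SjDef} and the triangle inequality give
$$\left\|\frac{D}{4d}\right\|<\frac{1}{32d}\left(\frac1{M(a)}+\frac2{M(b)}+\frac1{M(c)}\right)\leq\frac{1}{8dm}.$$
But Lemma~\ref{Convex} and $\Omega(b)\leq d$ show that $\frac{1}{8dm}\leq\frac{D}{4d}\leq\frac12$, a contradiction.
\end{proof}

\section{Prime factors of consecutive integers}

We need three facts about a window of length $y$. They use the observation that a prime $p>y$ divides at most one of its members. Call a member $n$ of the window \emph{usable} if $n\in U$, if $p^2\nmid n$ for all $p\leq y$, and if $n$ has a prime factor larger than $y$.

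\begin{lem}\label{Usable}
There is an absolute constant $y_0$ such that, for $y_0\leq y\leq L^3$, every window of length $y$ has at least $y/50$ usable members.
\end{lem}

\begin{proof}
At least $y/36-1$ members are congruent to $q$ modulo $36$, and none of these is divisible by $4$ or $9$. For $5\leq p\leq y$, at most $y/(36p^2)+1$ of them are divisible by $p^2$. Since $\sum_{p\geq5}p^{-2}<1/4$, at least $y/48-\pi(y)-1$ members satisfy the first two conditions.

Suppose that $R$ of these have no prime factor larger than $y$. They are squarefree and larger than $X^{2/3}$, and a prime $p\leq y$ divides at most $2y/p$ members of the window. Taking the logarithm of their product, we find
$$\frac23LR\leq\sum_{p\leq y}\frac{2y}{p}\log p\ll y\log y.$$
So $R\ll y(\log L)/L$. As $\pi(y)=o(y)$, the claim follows for large $y$ and $L$.
\end{proof}

For an integer $K\geq1$, we say that a window of length $y$ is \emph{$K$-rich} if more than $L/K$ of its members are divisible by the $K$-th power of a prime larger than $y$. We cannot rule out such windows, but we can count them.

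\begin{lem}\label{Rich}
For $y\geq3$ there are at most $X^{4/K}$ windows of length $y$ which are $K$-rich.
\end{lem}

\begin{proof}
Let $\{x+1,\ldots,x+y\}$ be $K$-rich. There are distinct $i_1,\ldots,i_t\in\{1,\ldots,y\}$ with $t>L/K$, and primes $p_\nu>y$ with $p_\nu^K\mid x+i_\nu$. These primes are distinct, and $(p_1\cdots p_t)^K>e^{Kt}>X$. Let $s$ be minimal such that $w=p_1\cdots p_s$ satisfies $w^K>X$. Since $p_s^K\leq X$, we have $w\leq X^{2/K}$.

Once $w$ is given, so is the set of its $s$ prime factors, and there are at most $y^s<w$ ways to assign a position $i_\nu$ to each of them. Such an assignment determines $x$ modulo $w^K$. It therefore determines $x$, because $0\leq x<X<w^K$. The number of $K$-rich windows is thus at most $\sum_{w\leq X^{2/K}}w\leq X^{4/K}$.
\end{proof}

\begin{lem}\label{Independent}
Let $G$ be either $\mathbb{R}/\mathbb{Z}$, or $\mathbb{Z}/\ell\mathbb{Z}$ with a prime $\ell>2L$, and let $\mu$ be the uniform probability measure on $G$. Let $f:\mathbb{N}\to G$ be completely additive, the values $f(p)$ being independent with law $\mu$. If $V$ is a set of usable members of one window and $B_n\subset G$, $n\in V$, are fixed measurable sets, then
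$$\Pr\big(f(n)\notin B_n\text{ for all }n\in V\big)\leq\exp\Big(-\sum_{n\in V}\mu(B_n)\Big).$$
\end{lem}

\begin{proof}
For each $n\in V$ choose a prime $p_n>y$ dividing $n$. It divides no other member of $V$. Condition on the values of $f$ at all the remaining primes. Then $f(n)$ is a constant plus $v_{p_n}(n)f(p_n)$. We have $1\leq v_{p_n}(n)\leq L/\log2<2L$, so multiplication by $v_{p_n}(n)$ preserves $\mu$. Hence the values $f(n)$, $n\in V$, are independent with law $\mu$, and the probability in question equals $\prod_{n\in V}(1-\mu(B_n))$.
\end{proof}

\section{The gaps of $S$}

\begin{proof}[Proof of Theorem~\ref{Main}]
In view of Lemma~\ref{Free}, only the gaps remain to be bounded. Fix $j$ and let
\begin{equation}\label{yDef}
y=y_j=\lceil 7680\,dL\rceil=\left\lceil\frac{23040L^2}{\log L}\right\rceil .
\end{equation}
We choose $f=f_j$ at random as in Lemma~\ref{Independent}, with $G=\mathbb{R}/\mathbb{Z}$, and show that with positive probability $S_j$ meets every window of length $y$.

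Every usable $n$ satisfies the condition on $\Omega(n)$ in \eqref{SjDef}. Indeed, a prime $p\leq\sqrt L$ divides $n$ at most once, and $n$ has at most $L/\log\sqrt L$ larger prime factors, counted with multiplicity. Therefore
$$\Omega(n)\leq\sqrt L+\frac{2L}{\log L}\leq d.$$
Consequently a usable $n$ belongs to $S_j$ exactly when $f(n)$ lies in a certain arc of length $1/(16dM(n))$.

For a window $I$ let $K(I)$ be the least integer $K\geq2$ for which $I$ is not $K$-rich. No window is $K$-rich when $K>L/\log y$, and $\log y\geq\frac32\log L$. Hence
\begin{equation}\label{KRange}
2\leq K(I)\leq \frac{L}{\log y}+1\leq\frac{L}{\log L}.
\end{equation}
If $K(I)=K\geq3$, then $I$ is $(K-1)$-rich, and $4/(K-1)\leq 6/K$. By Lemma~\ref{Rich} we obtain
\begin{equation}\label{KCount}
\#\{I:K(I)=K\}\leq X^{6/K}=e^{6L/K}.
\end{equation}
For $K=2$ this bound is trivial.

Now let $K(I)=K$. A usable member $n$ with $M(n)\geq K$ is divisible by the $K$-th power of a prime larger than $y$, so $I$ has at most $L/2$ such members. By Lemma~\ref{Usable} it has at least $y/50-L/2\geq y/60$ usable members with $M(n)<K$. Applying Lemma~\ref{Independent} to them, and using \eqref{yDef}, we get
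$$\Pr(S_j\cap I=\emptyset)\leq\exp\left(-\frac{y}{60}\cdot\frac{1}{16dK}\right)\leq e^{-8L/K}.$$
Together with \eqref{KRange} and \eqref{KCount}, this bounds the probability that some window is missed by
$$\sum_{2\leq K\leq L/\log L}e^{6L/K}e^{-8L/K}\leq L\cdot e^{-2\log L}<1.$$
So for each $j\geq j_0$ we can fix $f_j$ in such a way that $S_j$ meets every window of length $y_j$.

Finally, let $x$ be an integer with $X_{j-1}<x\leq X_j$. If $x+y_j\leq X_j$, then $(x,x+y_j]$ contains an element of $S_j$. Otherwise $(x,x+y_j+y_{j+1}]$ contains the first window of the next layer, and with it an element of $S_{j+1}$. Since $\frac23L_j<\log x\leq L_j$, we conclude that the distance from $x$ to the next element of $S$ is at most
\begin{equation*}
y_j+y_{j+1}\ll\frac{(\log x)^2}{\log\log x}.\qedhere
\end{equation*}
\end{proof}

\section{Longer progressions}

We give two further constructions of a layer. In the first, the short arc in \eqref{SjDef} is replaced by a much denser set that avoids quadratic progressions. Such sets come from Rankin's extension~\cite{Rankin} of Behrend's construction. We include the proof of the case that we need.

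\begin{lem}\label{Quadratic}
For every sufficiently large prime $\ell$ there is a set $E\subset\mathbb{Z}/\ell\mathbb{Z}$ with $|E|\geq\ell\exp(-5\sqrt{\log\ell})$ and the following property. If $\alpha,\beta,\gamma\in\mathbb{Z}/\ell\mathbb{Z}$ and $\alpha+\beta i+\gamma i^2\in E$ for $i=0,\ldots,4$, then $\gamma=0$.
\end{lem}

\begin{proof}
Let $m=\lceil\sqrt{\log\ell}\rceil$ and $B=\lfloor\ell^{1/m}/4\rfloor\geq\ell^{1/m}/8$. The $B^m$ integers $\sum_{\nu=0}^{m-1}z_\nu(4B)^\nu$ with digits $0\leq z_\nu<B$ are distinct modulo $\ell$. The sum $\sum z_\nu^2$ takes at most $mB^2$ values on them, and we let $E$ be a largest class on which it is constant. Then
$$\frac{|E|}{\ell}\geq\frac{1}{m\,8^m\,\ell^{2/m}}\geq\exp(-5\sqrt{\log\ell}).$$

Suppose that $\alpha+\beta i+\gamma i^2$ is the element of $E$ with digits $z_\nu(i)$, for $i=0,\ldots,4$. For $i\in\{0,1\}$ put
$$w_\nu=z_\nu(i+3)-3z_\nu(i+2)+3z_\nu(i+1)-z_\nu(i).$$
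Then $|w_\nu|<4B$, so $\sum w_\nu(4B)^\nu$ has absolute value less than $(4B)^m\leq\ell$. This sum is divisible by $\ell$, since the third differences of a quadratic vanish. Hence it is zero. The first non-zero $w_\nu$ would then be a multiple of $4B$, so all $w_\nu$ are zero.

It follows that $z_\nu(i)=P_\nu(i)$ for $0\leq i\leq 4$, with real polynomials $P_\nu$ of degree at most $2$. The polynomial $\sum P_\nu^2$ has degree at most $4$ and takes the same value at five points, so it is constant. Therefore each $P_\nu$ is constant. The five elements of $E$ coincide, which gives $2\gamma=0$.
\end{proof}

\begin{lem}\label{Five}
For every integer $\kappa$ with $5\leq\kappa\leq L$ there is a subset of $U$ which contains no geometric progression of $\kappa$ terms and meets every window of length
$$y=\left\lceil\frac{L}{\kappa}\exp\big(9\sqrt{\log L}\big)\right\rceil.$$
\end{lem}

\begin{proof}
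Choose a prime $\ell$ with $9L^2<\ell\leq18L^2$, and let $E$ be as in Lemma~\ref{Quadratic}. Its density $\rho=|E|/\ell$ is at least $\exp(-8\sqrt{\log L})$. Let $K=\max\{\kappa-5,1\}$, so that $\kappa\leq6K$, and let $Q(n)=\sum_pv_p(n)^2$. For a completely additive $f:\mathbb{N}\to\mathbb{Z}/\ell\mathbb{Z}$ we consider
$$T=\{n\in U:\ M(n)<K\ \text{ or }\ Q(n)+f(n)\in E\}.$$

Suppose that $a_0<\ldots<a_{\kappa-1}$ is a progression in $T$ with ratio $r$. A prime with $v_p(r)>0$ satisfies $v_p(a_i)\geq i$. So the last five terms $b_0<\ldots<b_4$ all have $M(b_i)\geq K$, and thus $Q(b_i)+f(b_i)\in E$. Since $v_p(b_i)=v_p(b_0)+iv_p(r)$, the expression $Q(b_i)+f(b_i)$ is a quadratic polynomial in $i$ whose leading coefficient is $\gamma=\sum_pv_p(r)^2$. As
$$1\leq\gamma\leq(\Omega(b_0)+\Omega(b_1))^2\leq(2L/\log2)^2<\ell,$$
this contradicts Lemma~\ref{Quadratic}.

Now take $f$ at random as in Lemma~\ref{Independent}. We have $y_0\leq y\leq L^3$ and
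\begin{equation}\label{RhoBound}
\frac{y}{50}\geq\frac{\rho y}{50}\geq\frac{L}{K}\cdot\frac{\exp(\sqrt{\log L})}{300}>\frac{4L}{K}.
\end{equation}
A window having a usable member with $M(n)<K$ meets $T$ for every $f$. In any other window each usable member is divisible by the $K$-th power of a prime larger than $y$; for $K=1$ this is part of the definition. By Lemma~\ref{Usable} and \eqref{RhoBound} such a window is $K$-rich, and by Lemma~\ref{Independent} it misses $T$ with probability at most $\exp(-\rho y/50)$. Lemma~\ref{Rich} and \eqref{RhoBound} now show that the probability of missing some window is at most $e^{4L/K}\exp(-\rho y/50)<1$.
\end{proof}

For bounded gaps we use the Lov\'asz local lemma in the following form~\cite[Corollary 5.1.2]{AS}.

\begin{lemA}
Consider finitely many events, each of probability at most $P$, and each mutually independent of all but at most $\Delta$ of the others. If $eP(\Delta+1)\leq1$, then with positive probability none of them occurs.
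\end{lemA}

As in~\cite{He1,He2}, we look only at the middle terms of a progression, because these are divisible by high powers of the numerator and the denominator of the ratio.

\begin{lem}\label{Bounded}
Let $t=\lceil10\sqrt{L/\log L}\rceil$. There is a subset of $U$ which contains no geometric progression of $3t$ terms and meets every window of length $108$.
\end{lem}

\begin{proof}
Split $U$, in increasing order, into consecutive pairs, leaving out the last element if $|U|$ is odd. From each pair choose one element uniformly and independently. A window of length $108$ contains three consecutive elements of $U$. It therefore contains a pair, and hence a chosen element.

To each progression $a_0<\ldots<a_{3t-1}$ in $U$ we attach the event that $a_t,\ldots,a_{2t-1}$ are all chosen. Its probability is either $2^{-t}$ or $0$. If the ratio is $u/v$ in lowest terms, then $a_i=c\,u^iv^{3t-1-i}$ with an integer $c$, so $(uv)^t$ divides each of these middle terms. For $n\in U$ let $w$ be the largest integer with $w^t\mid n$. A progression having $n$ as a middle term is determined by the position of $n$ and by the divisors $u,v$ of $w$. There are thus at most $t\,\tau(w)^2$ such progressions.

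By Wigert's theorem~\cite[Theorem 317]{HW}, for large $z$ we have $\tau(w)\leq\exp(\log z/\log\log z)$ whenever $w\leq z$. Here we may take $z=X^{1/t}$. Since $\log z=L/t\geq\sqrt L$, this gives
$$\tau(w)\leq\exp\left(\frac{2L}{t\log L}\right)\leq e^{t/50}.$$
An event depends on at most $t$ pairs, and each pair is involved in at most $2te^{t/25}$ events. So Lemma~A applies with $P=2^{-t}$ and $\Delta\leq 2t^2e^{t/25}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
For large $j$ let $m_j=\lfloor X_{j-1}/2\rfloor$, so that $\log m_j=\frac23L_j+\mathcal{O}(1)$. We choose a set $A_j\subset U_j$ and a length $y_j$ according to the condition that holds at $n=m_j$.

If (iii) holds, we take the set of Lemma~\ref{Bounded} and $y_j=108$. In this case
$$k(m_j)\geq32\sqrt{L_j/\log L_j}\geq3t.$$
If (iii) fails and (ii) holds, then $\kappa=\lceil k(m_j)\rceil$ lies between $5$ and $L_j$, and we take the set and the length of Lemma~\ref{Five}. Here
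$$h(m_j)\geq\frac{\log m_j}{\kappa}\exp\big(10\sqrt{\log\log m_j}\big)\gg y_j.$$
In the remaining case (i) holds, and we take the set $S_j$ from the proof of Theorem~\ref{Main}, with the length \eqref{yDef}.

In all three cases $A_j$ has no progression with $k(m_j)$ or more terms, it meets every window of length $y_j$, and we have $y_j\ll h(m_j)$ and $y_j\leq L_j^3$. Let $A$ be the union of the sets $A_j$. By Lemma~\ref{Layers}, a progression in $A\cap[1,x]$ with at least $k(x)\geq3$ terms would lie in one $A_j$. Then $m_j\leq x$ and $k(m_j)\leq k(x)$, which is impossible.

For the gaps, let $x$ be a large integer with $X_{j-1}<x\leq X_j$. If $x+y_j\leq X_j$, then $A$ meets $(x,x+y_j]$, and $y_j\ll h(m_j)\leq h(x)$. Otherwise $A$ meets $(x,x+y_j+y_{j+1}]$. In this case $x>X_j-y_j\geq m_{j+1}$, so that $y_j+y_{j+1}\ll h(x)$ as well. The finitely many remaining values of $x$ are covered by enlarging the constant.
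\end{proof}

\begin{proof}[Proof of Corollary~\ref{HeCor}]
Let $n$ be large. Condition \eqref{HeCondition} forces $h(n)>e$. If (i) fails, then $h(n)\leq(\log n)^2$, and hence
$$0<\log h(n)\log\log h(n)\leq4(\log\log n)^2.$$
Now \eqref{HeCondition} gives $k(n)\geq\log2\cdot\log n/(\log\log n)^2$, so (iii) holds. Theorem~\ref{General} applies.
\end{proof}

\end{document}
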